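\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rema}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Ergodic theorems for boundary representations]{Strong and pointwise ergodic theorems for boundary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Link and Pittet proved that normalized ball averages of the boundary representation of a lattice in a semisimple Lie group converge in the weak operator topology. We prove that they converge strongly on $L^p$ for $1\leq p<\infty$, and almost everywhere for $p>1$. For H\"older data the error on the ball of radius $T$ is $O(1/T)$, which is optimal. In real rank one, almost everywhere convergence holds on $L\log L$ and on no larger Orlicz space; in particular it fails on $L^1$.
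\end{abstract}

\maketitle

\section{Introduction}
The two basic theorems of ergodic theory assert that time averages converge in norm (von Neumann) and almost everywhere (Birkhoff). A lattice in a non-compact semisimple Lie group preserves no probability measure on the Furstenberg-Poisson boundary, but it acts unitarily on the $L^2$ space of the boundary. Do the two theorems hold for averages of this representation, and at what speed?

\subsection{Weak convergence and related results}
Bader and Muchnik \cite{BadMuc} found the appropriate normalization: each unitary operator is divided by its coefficient on the constant function. For fundamental groups of closed negatively curved manifolds they proved that \emph{the normalized averages converge in the weak operator topology}. Theorems of this type are now known for $\mathrm{CAT}(-1)$ spaces \cite{Boy}, Gibbs measures \cite{BoyMay}, free groups \cite{BoyPin} and some spherical representations of hyperbolic groups \cite{BoyPic}. The case of lattices of arbitrary rank is the main theorem of Boyer, Link and Pittet \cite{BLP}, who also ask for an error term. Recently Bendikov, Boyer and Pittet \cite{BBP} obtained asymptotic Schur orthogonality relations for these lattices.

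All these results are about matrix coefficients. To our knowledge, strong convergence, almost everywhere convergence and the rate of convergence had not been established for the averages of \cite{BLP}. Pointwise theorems are known for other averages: see \cite{GorNev}, \cite{BowNev} for measure preserving actions, and \cite{TseZom} for a free group acting on its boundary, with weights given by the Radon-Nikodym cocycle rather than its square root.

\subsection{Statement of the main results}
Let $G$ be a non-compact connected semisimple Lie group with finite center. Let $G=KAN$ be an Iwasawa decomposition, with open Weyl chamber $\fa^+\subset\fa$, positive roots $\Sigma^+$ and minimal parabolic subgroup $P=MAN$. We endow $X=G/K$ with the metric $d_X$ defined by a multiple of the Killing form, and put $x_0=eK$ and $L(g)=d_X(gx_0,x_0)$. On $B=G/P=K/M$ we have the base point $b_0=eP$, the $K$-invariant probability measure $\nu$, and a $K$-invariant Riemannian distance $d$ of diameter $1$. The quasi-regular representation and the Harish-Chandra function are
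\[
\pi(g)\varphi(b)=h(g,b)\varphi(g^{-1}b),\qquad \Xi(g)=\int_Bh(g,b)\dd\nu(b),
\]
where $h(g,\cdot)=({\rm d}g_*\nu/{\rm d}\nu)^{1/2}$. For $g=k_1e^Hk_2$ with $k_1,k_2\in K$ and $H\in\fa^+$, let $\bb(g)=k_1b_0$.

Let $\Gamma$ be a lattice in $G$ and let $\Gamma_T=\{\gamma\in\Gamma\cap Ke^{\fa^+}K: L(\gamma)<T\}$. Fix $T_0\geq1$ with $\Gamma_{T_0}\neq\emptyset$. For $T\geq T_0$ and a bounded function $f$ on $B$, let
\[
M_T^f=\frac1{|\Gamma_T|}\sum_{\gamma\in\Gamma_T}f(\bb(\gamma))\frac{\pi(\gamma)}{\Xi(\gamma)},\qquad M_T=M_T^{\one},\qquad M^*\varphi=\sup_{T\geq T_0}M_T|\varphi|.
\]
Write $\nu(\varphi)=\int_B\varphi\dd\nu$. Theorem 1.1 of \cite{BLP} says that \emph{if $f$ is continuous and $\varphi\in L^2(B,\nu)$, then $M_T^f\varphi\to\nu(\varphi)f$ weakly in $L^2(B,\nu)$.}

\begin{theo}\label{theo: main}(Mean and pointwise ergodic theorems.) Let $\Gamma$ be any lattice in $G$, and let $f$ be a bounded Borel function on $B$ which is continuous at almost every point.
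\begin{enumerate}
\item If $1\leq p<\infty$ and $\varphi\in L^p(B,\nu)$, then $M_T^f\varphi\to\nu(\varphi)f$ in the norm of $L^p(B,\nu)$.
\item If $1<p\leq\infty$ and $\varphi\in L^p(B,\nu)$, then $\|M^*\varphi\|_p\leq C_p\|\varphi\|_p$ and
\[
\lim_{T\to\infty}M_T^f\varphi(b)=\nu(\varphi)f(b)\quad\text{for almost every }b\in B.
\]
\end{enumerate}
\end{theo}

Thus the convergence in \cite{BLP} holds in the strong operator topology. It does not hold in operator norm; see Remark \ref{rema: norm}.

\begin{theo}\label{theo: rate}(The optimal rate.) Let $0<\theta\leq1$ and $1\leq p<\infty$; if $\Gamma$ is uniform we also allow $p=\infty$. There is $C>0$ such that for all $\theta$-H\"older functions $f,\varphi$ and all $T\geq T_0$
\[
\|M_T^f\varphi-\nu(\varphi)f\|_p\leq\frac CT\,\|f\|_{C^\theta}\|\varphi\|_{C^\theta}.
\]
For every $G$ and $\Gamma$ there are smooth functions $f,\psi$ and $c>0$ such that $\langle M_T^f\one-f,\psi\rangle\geq c/T$ for all large $T$.
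\end{theo}

The exact analogue of Birkhoff's theorem would allow $p=1$ in Theorem \ref{theo: main}(2). This is false, already for surface groups.

\begin{theo}\label{theo: endpoint}(The endpoint in rank one.) Let $\Gamma$ be any lattice in a group $G$ of real rank one.
\begin{enumerate}
\item The almost everywhere convergence in Theorem \ref{theo: main}(2) holds for every $\varphi\in L\log L(B,\nu)$.
\item Let $\Phi:[0,\infty[\to[0,\infty[$ be non-decreasing and such that $\liminf_{u\to\infty}\Phi(u)/(u\log u)=0$. There is a non-negative $\varphi\in L^1(B,\nu)$ with $\int\Phi(\varphi)\dd\nu<\infty$ and $\limsup_{T\to\infty}M_T\varphi=\infty$ almost everywhere.
\end{enumerate}
\end{theo}

\subsection{Key points from the proofs and a question}
We compare $M_T$ with an average for the measure preserving action of $S=AN$ on $\Gamma\backslash G$. The comparison adapts the induction and thickening method of Gorodnik and Nevo \cite{GorNev}.

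\subsubsection{The maximal inequality} Seen from a boundary point, a geodesic segment looks like a broken line whose directions increase in the Bruhat order. In affine buildings this is the picture of folded galleries \cite{GauLit}; foldings are applied to boundary representations in \cite{BoyNgu}. Proposition \ref{prop: folding} is a version for real symmetric spaces, in the form of an inequality between measures. The weight $h$ cancels its Jacobian exactly. What remains is controlled by iterated one-parameter maximal operators, a device used for Poisson integrals by Sj\"ogren \cite{Sjo}.

\subsubsection{The rate} We cut the average on $S$ into pieces. The $j$-th piece is almost invariant under a subset of $N$ of size $e^{cj}$, so exponential mixing evaluates it with relative error $e^{-cj}$. Its mass is $O((1+j)/T)$, and the errors add up to $O(1/T)$.

\subsubsection{A question} We do not know whether almost everywhere convergence holds on $L^1$ for some lattices of real rank at least two. Our counterexample uses rank one in an essential way.

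\section{Averages on the Iwasawa group}

\subsection{Notation and standard estimates}
The center and the compact factors of $G$ act trivially on $X$ and $B$, and dividing by them does not change $M_T^f$. So we assume that $G$ has trivial center and no compact factor. We normalize the Haar measure so that $\Gamma\backslash G$ has volume $1$. The letters $C,c$ denote positive constants which may change from line to line. They depend only on $G$, $\Gamma$, the metrics and the exponents $p,\theta$, unless stated otherwise.

Let $r=\dim\fa$, let $\ell$ be the number of indivisible positive roots, and let $\rho$ be the half-sum of the positive roots with multiplicities. Let $H_{max}\in\fa^+$ be the unit vector at which $\rho$ is maximal, and $\delta=2\rho(H_{max})$. Let $\kappa:G\to\overline{\fa^+}$ be the Cartan projection and $\uk(g)=\min_{\alpha\in\Sigma^+}\alpha(\kappa(g))$. The functions $L,\uk,\Xi$ are invariant under inversion. We view right $K$-invariant functions on $G$ as functions on $X$.

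The Iwasawa cocycle $\sigma$ is defined by $gk\in Ke^{\sigma(g,kb_0)}N$ for $k\in K$. We have $h(g,b)=e^{-\rho(\sigma(g^{-1},b))}$ and $\|\sigma(g,b)\|\leq L(g)$, and $\kappa$ is $1$-Lipschitz on $X$. Hence $\log h(\cdot,b)$ is Lipschitz on $X$ uniformly in $b$, and $\log\Xi$ is a Lipschitz function of $\kappa$. By \cite{Ank},
\begin{equation}\label{eq: Anker}
\Xi(e^H)\asymp e^{-\rho(H)}\prod_{\alpha\in\Sigma^+,\ \alpha/2\notin\Sigma^+}(1+\alpha(H)),\qquad H\in\overline{\fa^+}.
\end{equation}
Let $\bar N$ be the group opposite to $N$. For $H\in\overline{\fa^+}$, $g\in P$, $\bar n\in\bar N$,
\begin{gather}
L(e^{-H}ge^H)\leq L(g),\label{eq: contraction}\\
\sigma(e^H,\bar nb_0)-H=\sigma(e^H\bar ne^{-H},b_0)-\sigma(\bar n,b_0).\label{eq: cocycle}
\end{gather}
The first holds because $t\mapsto d_X(ge^{tH}x_0,e^{tH}x_0)$ is convex and bounded on $[0,\infty[$. The second is the cocycle identity; its right-hand side is bounded and Lipschitz on compact subsets of $\bar N$, uniformly in $H$.

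Let $V_T=\vol\{L<T\}$. For $T\geq1$ and $\eps\geq0$,
\begin{equation}\label{eq: volume}
V_T\asymp T^{(r-1)/2}e^{\delta T},\qquad V_{T+\eps}\leq e^{C\eps}V_T,
\end{equation}
by \cite[Lemma 5.4]{GorOh} and the Bishop-Gromov inequality. Put
\[
c_0=\tfrac14\min_{\alpha\in\Sigma^+}\alpha(H_{max}),\qquad \cR_T=\{L\leq2T,\ \uk\geq c_0T\}.
\]
In polar coordinates the Haar density is at most $Ce^{2\rho(H)}$, and $\rho$ attains its maximum on the unit ball only at $H_{max}$. Therefore
\begin{equation}\label{eq: walls}
\vol\{L\leq T+1,\ \uk\leq3c_0T\}\leq Ce^{-cT}V_T.
\end{equation}
On $\cR_T$ we have $L\asymp T$, and $\kappa/L$ lies in a fixed compact set $\mathcal V$ of unit vectors of $\fa^+$. Constants will be uniform in $v\in\mathcal V$.

\begin{lemma}\label{lemma: geometry}(Cartan coordinates far from the walls.) Fix $C_1>0$ and let $T$ be large. If $x\in\cR_T$, $L(g)\leq C_1\log T$ and $d_X(x',gx)\leq1$, then
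\[
\|\kappa(gx)-\kappa(x)-\sigma(g,\bb(x))\|\leq e^{-c_0T/2},\qquad d(\bb(x'),g\bb(x))\leq e^{-c_0T/2}.
\]
\end{lemma}
\begin{proof}
Write $x=ke^Hx_0$ and $gk=k_1e^{\sigma}n$, so that $k_1b_0=g\bb(x)$ and $\|\log n\|\leq T^C$. Conjugating $n$ by $e^{-H}$ shows that $gx$ is within $T^Ce^{-c_0T}$ of $k_1e^{H+\sigma}x_0$. This gives the first inequality.

Write $x'=k'e^{H'}x_0$. Then $k_1^{-1}k'=e^{H+\sigma}ue^{-H'}$ with $L(u)\leq2$. Let $\xi$ be a unit vector spanning the line $\Lambda^{\dim\mathfrak n}\mathfrak n$ in $\Lambda^{\dim\mathfrak n}\mathfrak g$. It has weight $2\rho$, and the weights on $\xi^\perp$ are $2\rho$ minus non-empty sums of positive roots. So the component of $k_1^{-1}k'\xi$ in $\xi^\perp$ is at most $T^Ce^{-c_0T}$. As $kb_0\mapsto\mathbb Rk\xi$ embeds $B$ in a projective space, the second inequality follows.
\end{proof}

We identify $S=AN$ with $X$ by $s\mapsto sx_0$, and write $S_R=\{s\in S:L(s)<R\}$. The image ${\rm d}s$ on $X$ of the Haar measure of $G$ is a left Haar measure on $S$. The function $h(s)=h(s,b_0)$ is the character $an\mapsto e^{\rho(\log a)}$, and ${\rm d}(s^{-1})=h(s)^2\dd s$. Averaging over $K$ gives
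\begin{equation}\label{eq: mass}
\int_{\mathcal E}\frac{h(s)}{\Xi(s)}\dd s=\vol(\mathcal E)\quad\text{for every $K$-invariant Borel set }\mathcal E\subset X.
\end{equation}
Moreover the measure $(h/\Xi)\dd s$ is invariant under inversion. We study the probability densities
\[
m_T=\frac{h}{V_T\,\Xi}\,\one_{\{L<T\}}=m_T'+m_T'',\qquad m_T'=m_T\one_{\{\uk\geq2c_0T\}}.
\]
By \eqref{eq: walls}, $m''_T$ has mass at most $Ce^{-cT}$.

\subsection{Folding the spheres}
Let $W$ be the Weyl group, with its Bruhat order, and let $\dot w\in K$ represent $w\in W$. Put $N_w=N\cap\dot w\bar N\dot w^{-1}$ and $\bar N_w=\bar N\cap\dot w\bar N\dot w^{-1}$. If $U$ is one of these groups, $U(R)$ is the exponential of the closed ball of radius $R$ in its Lie algebra. We use two facts.
\begin{enumerate}
\item[(B1)] The map $(n,\bar n,g)\mapsto n\bar n\dot wg$ is a diffeomorphism from $N_w\times\bar N_w\times P$ onto an open subset of $G$. The locus $\bar n=e$ is the Bruhat cell $N\dot wP$.
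\item[(B2)] If $\bar n\in\bar N_w\setminus\{e\}$, then $\bar n\dot w\in N\dot w'P$ for some $w'>w$.
\end{enumerate}
The first is standard. For the second, $w'\neq w$ by (B1), and $\dot wb_0=\lim_{t\to\infty}e^{tv}\bar n\dot wb_0$ lies in the closure of $N\dot w'b_0$, which forces $w\leq w'$ \cite[\S3]{BorTit}.

For a Borel function $\Psi\geq0$ on $X$, let $\Psi_R(g)$ be its integral on the ball of radius $R$ around $gx_0$. Given $v\in\mathcal V$, a chain $\mathbf w=(w_0<\dots<w_m)$ in $W$ and non-negative integers $\mathbf t=(t_0,\dots,t_m)$, put $H_{\mathbf w,\mathbf t}=\sum_jt_jw_jv$ and
\[
I_R(\mathbf w,\mathbf t)=\int_{\prod_jN_{w_j}(R)}\Psi_R\bigl(n_0e^{t_0w_0v}\cdots n_me^{t_mw_mv}\bigr)\dd n_0\cdots{\rm d}n_m.
\]

\begin{prop}\label{prop: folding}(Spheres are dominated by folded paths.) Let $W'\subset W$, let $\cQ\subset\bigcup_{w\in W'}N\dot wP$ be compact, and let $R_0>0$. There are $R,C$ such that for all $\Psi\geq0$, all $v\in\mathcal V$ and all integers $\tau\geq0$
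\[
\int_{\cQ}\Psi_{R_0}(ge^{\tau v})\dd g\leq Ce^{-\tau\rho(v)}\sum_{\mathbf w:\,w_0\in W'}\ \sum_{t_0+\dots+t_m=\tau}e^{-\rho(H_{\mathbf w,\mathbf t})}I_R(\mathbf w,\mathbf t).
\]
\end{prop}
\begin{proof}
We use descending induction on the minimal length of an element of $W'$. The radius $R$ may increase from line to line.

The set $\cQ$ is a finite union of compact sets, each contained in the chart (B1) of some $w\in W'$. In such a chart the Haar measure has a smooth positive density. By \eqref{eq: contraction}, bounded elements of $P$ move $e^{\tau v}x_0$ by a bounded distance. So it is enough to fix $w\in W'$, put $a_t=e^{twv}$, and bound
\[
\int_{N_w(R)}\int_{\bar N_w(R)}\Psi_R(n\bar na_\tau)\dd\bar n\dd n.
\]
For $t\geq0$, conjugation by $a_t$ contracts $N_w$ and $\bar N_w$. It multiplies the Haar measure of $\bar N_w$ by $e^{-t\lambda}$, where
\[
\lambda=\sum_{\alpha\in\Sigma^+}\dim\mathfrak g_\alpha\,\max(\alpha(wv),0)=\rho(v)+\rho(wv).
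\]
Let $\cK$ be the compact annulus $e^{-C}R\leq\|\log\bar n\|\leq R$ in $\bar N_w$, with $C$ the largest norm of a root. Considering the last integer time at which $a_{-t}\bar na_t$ is in $\bar N_w(R)$, we get
\begin{equation}\label{eq: shells}
\bar N_w(R)\subset a_\tau\bar N_w(R)a_{-\tau}\ \cup\bigcup_{0\leq t<\tau}a_t\cK a_{-t}.
\end{equation}
The first set contributes at most $Ce^{-\tau\lambda}\int_{N_w(R)}\Psi_R(na_\tau)\dd n$, after enlarging $R$. This is the term of the chain $(w)$. If $w$ is the longest element, then $\cK$ is empty and we are done.

Otherwise the $t$-th annulus contributes
\[
e^{-t\lambda}\int_{N_w(R)}\int_{\cK}\Psi_R\bigl(na_t\,\bar n\dot w\,e^{(\tau-t)v}\bigr)\dd\bar n\dd n.
\]
At the cost of enlarging $R$, we may insert any $n'\in N_w(1)$ to the left of $\bar n$: this translates $n$ by the bounded element $a_tn'a_{-t}$ of $N_w$. By \eqref{eq: contraction} we may also insert, to the right of $\dot w$, any element of a compact neighborhood $P_1$ of $e$ in $P$. Averaging over both insertions and using (B1), we obtain the upper bound
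\[
Ce^{-t\lambda}\int_{N_w(R)}\int_{\cQ'}\Psi_R\bigl(na_t\,g\,e^{(\tau-t)v}\bigr)\dd g\dd n,\qquad\cQ'=N_w(1)\cK\dot wP_1.
\]
By (B2), $\cQ'\subset\bigcup_{w'>w}N\dot w'P$. The induction hypothesis applies to $\cQ'$ and the function $\Psi(na_t\,\cdot)$. It produces the terms with $w_0=w$, $t_0=t$ and $m\geq1$, with the announced weights.
\end{proof}

The proposition also bounds integrals over $K$. Indeed, for $K'\subset K$ compact, \eqref{eq: contraction} gives
\begin{equation}\label{eq: K}
\int_{K'}\Psi_R(ke^{\tau v})\dd k\leq C\int_{K'\overline{S_1}}\Psi_{R+1}(ge^{\tau v})\dd g.
\end{equation}

\subsection{The peak of the square root of the Poisson kernel}

\begin{lemma}\label{lemma: peak}(Mass away from the peak.) Put
\[
\mathcal P(g,\eps)=\frac1{\Xi(g)}\int_{\{b:\,d(b,\bb(g))\geq\eps\}}h(g,b)\dd\nu(b).
\]
There is $\eps_1>0$ such that for $T$ large, $g\in\cR_T$ and $0<\eps\leq1$,
\[
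\mathcal P(g,\eps)\leq C\,\frac{\log(2/\eps)}T,\qquad\mathcal P(g,\eps_1)\geq\frac cT.
\]
\end{lemma}
\begin{proof}
We may assume $g=a_\tau$, where $a_t=e^{tv}$, $v\in\mathcal V$ and $\tau\asymp T$ is an integer. For $\Omega\subset B$ let $\Theta(\tau,\Omega)=e^{\tau\rho(v)}\int_\Omega h(a_\tau,b)\dd\nu(b)$. By \eqref{eq: Anker}, $\Theta(\tau,B)\asymp\tau^\ell$.

Apply \eqref{eq: K} and Proposition \ref{prop: folding} with $\Psi=h$, $K'=\{k:d(kb_0,b_0)\geq\eps'\}$ and $W'=W\setminus\{e\}$. We have $I_R(\mathbf w,\mathbf t)\asymp e^{\rho(H_{\mathbf w,\mathbf t})}$, and a chain avoiding $e$ has at most $\ell$ elements. Since $h(ka_\tau)=h(a_\tau,k^{-1}b_0)$ and $K'$ is symmetric, we get, for each fixed compact set $\Omega\not\ni b_0$,
\begin{equation}\label{eq: away}
\Theta(\tau,\Omega)\leq C(1+\tau)^{\ell-1}.
\end{equation}
Next let $\Omega\subset\bar N(1)b_0$. By \eqref{eq: cocycle}, $\pi(a_{-t})\one_{a_t\Omega}\asymp e^{-t\rho(v)}\one_\Omega$. As $\pi$ is unitary,
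\begin{equation}\label{eq: scaling}
\Theta(\tau,a_t\Omega)\asymp\Theta(\tau-t,\Omega),\qquad0\leq t\leq\tau.
\end{equation}
Let $\cK$ be the annulus of \eqref{eq: shells} for $w=e$ and $R=1$. Let $\Omega_1\not\ni b_0$ be a compact set containing $\cK b_0$ and $B\setminus\bar N(1)b_0$. The set $\{d(\cdot,b_0)\geq\eps\}$ is covered by $\Omega_1$ and the sets $a_t\cK b_0$ with $0\leq t\leq C\log(2/\eps)$. So \eqref{eq: away} and \eqref{eq: scaling} give the upper bound when $C\log(2/\eps)\leq\tau$. In the other case it is trivial.

For the lower bound, \eqref{eq: shells} and \eqref{eq: scaling} give
\[
\tau^\ell\leq C+C\sum_{0\leq t\leq\tau}\Theta(t,\Omega_1).
\]
Kostant's convexity theorem gives $h(a_t,\cdot)\geq e^{-t\rho(v)}$, so by the cocycle identity $\Theta(t,\Omega_1)$ is non-decreasing in $t$. Hence $\Theta(\tau,\Omega_1)\geq c\tau^{\ell-1}$ for large $\tau$. Take $\eps_1=d(b_0,\Omega_1)$.
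\end{proof}

Integrating in polar coordinates, we deduce that for every $K$-invariant Borel set $\mathcal E\subset\cR_T$
\begin{equation}\label{eq: peak}
\int_{\{s\in\mathcal E:\,d(\bb(s),b_0)\geq\eps\}}\frac{h(s)}{\Xi(s)}\dd s\leq C\,\frac{\log(2/\eps)}T\,\vol(\mathcal E).
\end{equation}
If $\mathcal E$ is stable under inversion, the same holds with $\bb(s^{-1})$ in place of $\bb(s)$.

\subsection{The maximal inequality}

\begin{lemma}\label{lemma: count}(Endpoints of folded paths are spread out.) For every chain $\mathbf w$ and $\tau\geq1$, at most $C\tau^{\ell-r}$ tuples $\mathbf t$ of sum $\tau$ have $H_{\mathbf w,\mathbf t}$ in a given unit ball of $\fa$.
\end{lemma}
\begin{proof}
Inserting elements with $t_j=0$, we may assume that the chain is maximal. Then $m=\ell$, $w_0=e$, and $w_j=s_{\alpha_j}w_{j-1}$, where $s_{\alpha_j}$ is the reflection in a positive root $\alpha_j$ with $w_{j-1}^{-1}\alpha_j>0$ \cite[Ch.~5]{Hum}.

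The roots $\alpha_j$ span $\fa^*$. Otherwise they lie in a proper subspace $E$, and all the $w_j$ belong to the Weyl group of the system of roots contained in $E$, with positive roots $\Sigma^+\cap E$. The condition $w_{j-1}^{-1}\alpha_j>0$ says that the length in this smaller group increases at each step. This is impossible, since that length is less than $\ell$.

Identify $\fa^*$ with $\fa$. We have $w_jv-w_{j-1}v=-\lambda_j\alpha_j$ with $\lambda_j\asymp1$, so
\[
H_{\mathbf w,\mathbf t}=\tau v-\sum_{j=1}^\ell u_j\lambda_j\alpha_j,\qquad u_j=t_j+\dots+t_\ell\in[0,\tau].
\]
Choose $r$ independent roots among the $\alpha_j$. Once the other $\ell-r$ integers $u_j$ are fixed, there are boundedly many choices for the remaining ones.
\end{proof}

\begin{theo}\label{theo: maximal}(Maximal inequality for actions of $AN$.) Let $S$ act on the right on a probability space $Y$, measurably and preserving the measure. Put
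\[
F^*(y)=\sup_{T\geq1}\int_S|F(ys)|\,m_T(s)\dd s.
\]
Then $\|F^*\|_p\leq C\|F\|_p$ for $1<p\leq\infty$. If $r=1$, then also $\|F^*\|_{L^{1,\infty}}\leq C\|F\|_{L\log L}$.
\end{theo}
\begin{proof}
Let $F\geq0$. Since $m_T\leq Cm_{\lceil T\rceil}$, we may restrict to integers $T$. The masses of the $m''_T$ are summable, so their contribution is bounded on $L^p$ for every $p\geq1$. The same holds for finitely many values of $T$. It remains to treat $m_T'$ for large $T$.

Fix $y$ and let $\Psi(s)=F(ys)h(s)$. Then
\[
\int_SF(ys)m'_T(s)\dd s\leq\frac C{V_T}\int_{\cR_T\cap\{L<T+1\}}\frac{\Psi_1(x)}{\Xi(x)}\dd x\leq C\sup_{e^H\in\cR_T}\int_K\frac{\Psi_1(ke^H)}{\Xi(e^H)}\dd k.
\]
Approximate $H$ within distance $1$ by $\tau v$, with $\tau$ an integer. By \eqref{eq: Anker}, \eqref{eq: K} and Proposition \ref{prop: folding}, the last integral is at most
\begin{equation}\label{eq: sum}
C\tau^{-\ell}\sum_{\mathbf w}\sum_{\mathbf t}e^{-\rho(H_{\mathbf w,\mathbf t})}I_R(\mathbf w,\mathbf t).
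\end{equation}
Put $\tilde F(y)=\int_{S_{R+1}}F(ys)\dd s$, and define operators on non-negative functions by
\begin{align*}
\cM_wF(y)&=\sup_{a\in A}\int_{N_w(R)}F(ya^{-1}na)\dd n,\\
\cM_AF(y)&=\sup_{t>0}t^{-r}\int_{\|H\|\leq t}F(ye^H)\dd H.
\end{align*}
For $s\in S$ and $a'\in A$ with $L(a')\leq1$ we have $\Psi_R(s)\leq Ch(s)\tilde F(ysa')$. On the folded paths occurring in $I_R(\mathbf w,\mathbf t)$, the character $h$ equals $e^{\rho(H_{\mathbf w,\mathbf t})}$. Moving all the factors from $A$ to the left, we get
\[
e^{-\rho(H_{\mathbf w,\mathbf t})}I_R(\mathbf w,\mathbf t)\leq C\,(\cM_{w_0}\cdots\cM_{w_m}\tilde F)(ye^{H_{\mathbf w,\mathbf t}}a').
\]
Average over $a'$ and sum over $\mathbf t$. By Lemma \ref{lemma: count} and $\|H_{\mathbf w,\mathbf t}\|\leq\tau$, the quantity \eqref{eq: sum} is at most
\[
C\sum_{\mathbf w}\cM_A\cM_{w_0}\cdots\cM_{w_m}\tilde F(y),
\]
which no longer depends on $T$.

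By Wiener's maximal ergodic theorem \cite{Nev}, $\cM_A$ is of weak type $(1,1)$ and bounded on $L^p$ for $p>1$. To treat $\cM_w$, choose a Malcev basis $Z_1,\dots,Z_k$ of the Lie algebra of $N_w$ made of root vectors. In the coordinates $\exp(x_1Z_1)\cdots\exp(x_kZ_k)$, the Haar measure is the Lebesgue measure, $N_w(R)$ lies in a box, and $A$ rescales each coordinate. So $\cM_w$ is dominated by a constant times the composition of the maximal operators of the $k$ flows $\exp(xZ_i)$. It is therefore bounded on $L^p$ for $p>1$.

If $r=1$, then $W=\{e,w\}$, $\cM_e$ is the identity, and $w$ occurs at most once in a chain. The sets $a^{-1}N(R)a$ are comparable to the balls of a homogeneous norm on $N$, so $\cM_w$ is of weak type $(1,1)$ by Calder\'on's theorem \cite{Cal}. Being bounded on $L^\infty$, it maps $L\log L$ to $L^1$. The last assertion follows.
\end{proof}

\section{Lattices and Furstenberg-Poisson boundaries}
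From now on $Y=\Gamma\backslash G$ and $\tilde M_T=V_T^{-1}|\Gamma_T|\,M_T$.

\subsection{From sums to integrals}
For $\omega\geq0$ on $S=X$, $\varphi\geq0$ on $B$ and $k\in K$, put
\[
D_\omega\varphi(k)=\sum_{\gamma\in\Gamma}\omega(k^{-1}\gamma x_0)\,\varphi(\gamma^{-1}kb_0).
\]
As $h(k^{-1}\gamma,b_0)=h(\gamma,kb_0)$, we have
\[
D_{m_T'}\varphi(k)\leq\tilde M_T\varphi(kb_0)\leq D_{m_T}\varphi(k).
\]
The unit balls around the points $\gamma x_0$ have bounded overlap, so
\begin{equation}\label{eq: packing}
D_\omega\one(k)\leq C\int_X\sup_{d_X(x,x')<1}\omega(x')\dd x.
\end{equation}
With \eqref{eq: walls} and \eqref{eq: mass}, this gives
\begin{equation}\label{eq: bounded}
D_{m_T}\one\leq C,\qquad D_{m''_T}\one\leq Ce^{-cT}.
\end{equation}

\begin{lemma}\label{lemma: diagonal}(Concentration of the weights.) For $T\geq T_0$, $b\in B$ and $0<\eps\leq1$,
\[
\frac1{V_T}\sum_{\gamma\in\Gamma_T,\ d(\bb(\gamma),b)\geq\eps}\frac{h(\gamma,b)}{\Xi(\gamma)}\leq C\,\frac{\log(2/\eps)}T.
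\]
\end{lemma}
\begin{proof}
By \eqref{eq: bounded} we may assume that $T$ is large and $\eps\geq2e^{-c_0T/2}$, and we may discard the $\gamma$ with $\uk(\gamma)<2c_0T$. Write $b=kb_0$. By Lemma \ref{lemma: geometry}, the unit ball around each remaining point $k^{-1}\gamma x_0$ lies in the part of $\cR_T\cap\{L<T+1\}$ where $d(\bb(\cdot),b_0)\geq\eps/2$. Now apply \eqref{eq: packing} and \eqref{eq: peak}.
\end{proof}

For $0<\eps\leq1$, let $\chi_\eps$ be a smooth $K$-invariant probability density on $X$ supported in $S_{\eps/2}$, each of whose derivatives is bounded by a constant times a power of $1/\eps$. Define
\[
F_{\varphi,\eps}(\Gamma g)=\sum_{\gamma\in\Gamma}\chi_\eps(\gamma^{-1}gx_0)\,\varphi(\gamma^{-1}gb_0).
\]
The number of non-zero terms is bounded, and $\int_YF_{\varphi,\eps}=\nu(\varphi)$. Let $s_\gamma\in S$ be defined by $s_\gamma x_0=k^{-1}\gamma x_0$. Since $S$ fixes $b_0$, the substitution $u'=s_\gamma^{-1}us$ gives, for $u\in S$,
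\begin{equation}\label{eq: unfolding}
\int_S\omega(s)F_{\varphi,\eps}(\Gamma kus)\dd s=\sum_{\gamma\in\Gamma}\varphi(\gamma^{-1}kb_0)\int_S\omega(u^{-1}s_\gamma u')\chi_\eps(u')\dd u'.
\end{equation}
We shall use that the image in $Y$ of the normalized measure on $K\times S_\eps$, under $(k,u)\mapsto\Gamma ku$, has density at most $C\eps^{-\dim X}$.

\begin{prop}\label{prop: maximal}(Maximal inequality for the lattice.) The operator $\varphi\mapsto\sup_{T\geq T_0}\tilde M_T|\varphi|$ is bounded on $L^p(B,\nu)$ for $1<p\leq\infty$. If $r=1$, it is bounded from $L\log L$ to $L^{1,\infty}$.
\end{prop}
\begin{proof}
For $u,u'\in S_1$ we have $m_T(s)\leq Cm_{T+2}(u^{-1}su')$. So \eqref{eq: unfolding} gives $\tilde M_T\varphi(kb_0)\leq CF_{\varphi,1}^*(\Gamma ku)$ for $\varphi\geq0$ and all $u\in S_1$. The map $\varphi\mapsto F_{\varphi,1}$ is bounded for the $L^1$ and $L^\infty$ norms, hence for the $L^p$ and $L\log L$ norms. Apply Theorem \ref{theo: maximal}.
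\end{proof}

\subsection{Expanding horospheres}
Let $g_1,g_2,\dots$ denote the components of $g\in G$ in the simple factors. We use exponential mixing in the following form: \emph{there are $q,c,C$ such that for $F\in C_c^\infty(Y)$ and $F^0=F-\int_YF$,}
\begin{equation}\label{eq: mixing}
|\langle F^0(\cdot\,g),F^0\rangle|\leq Ce^{-c\min_iL(g_i)}\|F\|_{C^q}^2.
\end{equation}
Here derivatives are taken along left-invariant vector fields. If $\Gamma$ is irreducible, every simple factor has a spectral gap on $L^2_0(Y)$ (\cite[Theorem 1.12]{KM99}, \cite[\S1]{KelSar}), and \eqref{eq: mixing} follows from the decay estimate of \cite[\S3]{KM99}. In general a finite index subgroup of $\Gamma$ is a product of irreducible lattices $\Gamma^{(i)}\subset G^{(i)}$. Its $L^2_0$ space is an orthogonal sum of $G$-invariant subspaces, and $G^{(i)}$ acts on the $i$-th one by a multiple of $L_0^2(\Gamma^{(i)}\backslash G^{(i)})$. We apply the estimate for $G^{(i)}$ on that subspace.

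From now on $a_j=\exp(jH_{max})$. Let $\lambda_\eps$ be a smooth probability density on $N$, supported in $N\cap S_{\eps/2}$, whose $C^1$ norm is bounded by a constant times a power of $1/\eps$. Put
\[
\beta_{j,\eps}F(y)=\int_NF(ya_jna_{-j})\lambda_\eps(n)\dd n.
\]
The next lemma is a standard consequence of mixing; compare \cite{KM96}.

\begin{lemma}\label{lemma: horospheres}(Equidistribution of expanding horospheres.) Let $p$ be as in Theorem \ref{theo: rate}. There are $q,c,C$ such that for $j\geq0$, $0<\eps\leq1$ and $F\in C_c^\infty(Y)$,
\[
\|\beta_{j,\eps}F^0\|_p\leq C\eps^{-q}e^{-cj}\|F\|_{C^q}.
\]
\end{lemma}
\begin{proof}
Expand $\|\beta_{j,\eps}F^0\|_2^2$ as an average of coefficients at the elements $a_jn^{-1}n'a_{-j}$. Outside a set of pairs $(n,n')$ of probability at most $C\eps^{-q}e^{-2c_0j}$, each simple component of $\log(n^{-1}n')$ has norm at least $e^{-2c_0j}$. After conjugation by $a_j$ these norms are at least $e^{2c_0j}$, so each component of $a_jn^{-1}n'a_{-j}$ has length at least $cj-C$. Now \eqref{eq: mixing} gives the case $p=2$. Interpolation with the trivial $L^\infty$ bound gives all finite $p$.

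Let $Y$ be compact and $F_j(y)=\int_NF^0(yna_{-j})\lambda_\eps(n)\dd n$, so that $\beta_{j,\eps}F^0(y)=F_j(ya_j)$. To differentiate $F_j$ along $Z\in\mathfrak g$, split $\mathrm{Ad}(n^{-1})Z$ into its components in $\mathfrak n$ and in the Lie algebra of $MA\bar N$. The first is handled by integrating by parts in $n$. The second is not expanded by $\mathrm{Ad}(a_j)$. So $\|F_j\|_{C^1}\leq C\eps^{-q}\|F\|_{C^1}$ uniformly in $j$. On a compact manifold $\|F_j\|_\infty\leq C\|F_j\|_{C^1}^{1-\vartheta}\|F_j\|_2^{\vartheta}$ for some $\vartheta>0$, which gives the case $p=\infty$.
\end{proof}

\subsection{Counting scale by scale}

\begin{prop}\label{prop: rate} Let $p,\theta$ be as in Theorem \ref{theo: rate}. For $T\geq T_0$,
\[
\|\tilde M_T\varphi-\nu(\varphi)\|_p\leq C\|\varphi\|_{C^\theta}/T.
\]
\end{prop}
\begin{proof}
By linearity we may assume that $2\leq\varphi\leq4$, with H\"older constant at most $1$. By \eqref{eq: bounded} we may assume that $T$ is large, and it is enough to estimate $D_{m_T'}\varphi$. Put
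\[
\eps_j=\eps_0e^{-\zeta j},\qquad J=\lceil(\theta\zeta)^{-1}\log T\rceil,
\]
where $\eps_0$ is a small constant and $\zeta>0$ will be fixed in Step 3.

\emph{Step 1: the decomposition.} Let $\psi:B\to[0,1]$ be smooth, supported in $\bar N(2)b_0$, equal to $1$ on $\bar N(1)b_0$, and such that $\psi(\bar nb_0)$ is a non-increasing function of $\|\log\bar n\|$. Put
\[
\psi_0=1-\psi\circ a_{-1},\qquad\psi_j=\psi-\psi\circ a_{-1}\quad(0<j<J),\qquad\psi_J=\psi.
\]
These functions are non-negative, and $\sum_j\psi_j(a_{-j}b)=1$. Hence
\[
m_T'=\sum_{j=0}^J\omega_j,\qquad\omega_j(s)=m_T'(s)\,\psi_j\bigl(a_{-j}\bb(s^{-1})\bigr).
\]
Fix $j$ and write $\eps=\eps_j$. Let $\omega_j^+(s)$ and $\omega_j^-(s)$ be the supremum and the infimum of $\omega_j(usg)$ over $u\in S_\eps$ and $g\in a_jS_\eps a_{-j}$. Put $\Lambda_j=(1+j)/T$ for $j<J$, and $\Lambda_J=1$.

\emph{Step 2: each piece is almost invariant.} We show that
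\begin{equation}\label{eq: stable}
\int_S\omega_j^+\leq C\Lambda_j,\qquad\int_S(\omega_j^+-\omega_j^-)\leq C\eps\Lambda_j.
\end{equation}
Suppose $\omega_j(s)>0$. Let $s'=usg$ with $g=a_jza_{-j}$ and $u,z\in S_{2\eps}$. We claim that the three quantities
\begin{equation}\label{eq: three}
\Bigl|\log\frac{h(s')}{h(s)}\Bigr|,\quad\|\kappa(s')-\kappa(s)\|,\quad d\bigl(a_{-j}\bb(s'^{-1}),a_{-j}\bb(s^{-1})\bigr)
\end{equation}
are at most $C\eps$. For the first this holds because $h$ is a character. For the others let $x=s^{-1}x_0$ and $\xi=a_{-j}\bb(x)$. The point $s'^{-1}x_0$ is within $2\eps$ of $g^{-1}x$, and $L(g)=O(\log T)$, so Lemma \ref{lemma: geometry} applies. Its errors are smaller than $\eps$ for large $T$, even after applying $a_{-j}$, because $1/\eps$ and the Lipschitz constant of $a_{-j}$ are at most powers of $T$. It remains to note that $a_{-j}g^{-1}\bb(x)=z^{-1}\xi$ is within $C\eps$ of $\xi$, and that
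\[
\sigma(g^{-1},\bb(x))=\sigma(z^{-1},\xi)+\sigma(a_j,z^{-1}\xi)-\sigma(a_j,\xi)=O(\eps).
\]
The last estimate is clear for $j=0$. For $j\geq1$ it follows from \eqref{eq: cocycle}, since $\xi\in\bar N(2)b_0$ and $\eps_0$ is small. This proves the claim.

Now suppose $\omega_j^+(s)>0$. Then $s$, and all the points entering the definition of $\omega^\pm_j(s)$, are perturbations as above of a single point at which $\omega_j>0$. By \eqref{eq: three}, $s\in\cR_T$, $L(s)<T+C\eps$, and $\omega_j^+(s)\leq Ch(s)/(V_T\Xi(s))$. Moreover
\[
\omega_j^+(s)-\omega_j^-(s)\leq C\eps\,\frac{h(s)}{V_T\Xi(s)}\quad\text{unless }|L(s)-T|\leq C\eps\text{ or }\uk(s)\leq3c_0T.
\]
If $j<J$, then $\psi_j$ vanishes near $b_0$. As $\eps_0$ is small, $d(a_{-j}\bb(s^{-1}),b_0)\geq c$, and so $d(\bb(s^{-1}),b_0)\geq e^{-C(1+j)}$. We integrate these bounds using \eqref{eq: peak} for $j<J$, and \eqref{eq: mass} for $j=J$. The shell $|L-T|\leq C\eps$ has volume at most $C\eps V_T$ by \eqref{eq: volume}. The region $\uk\leq3c_0T$ contributes at most $Ce^{-cT}\leq\eps\Lambda_j$ by \eqref{eq: walls}. This proves \eqref{eq: stable}.

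\emph{Step 3: evaluation of a piece.} By convolution on $K$, choose smooth functions $0\leq\varphi^-\leq\varphi\leq\varphi^+$ with $\varphi^+-\varphi^-\leq C\eps^\theta$, whose derivatives are bounded by constants times powers of $1/\eps$. Put $F^\pm=F_{\varphi^\pm,\eps}$. We apply \eqref{eq: unfolding} to the weights
\[
s\mapsto\int_N\omega_j^\pm(sa_jn^{-1}a_{-j})\lambda_\eps(n)\dd n.
\]
If $n,u'\in S_{\eps/2}$, then $a_jna_{-j}u'^{-1}\in a_jS_\eps a_{-j}$ by \eqref{eq: contraction}. So for $u\in S_\eps$, the values of the two weights at $u^{-1}s_\gamma u'$ bound $\omega_j(s_\gamma)$ from above and from below. As ${\rm d}s$ is right $N$-invariant, we obtain
\[
\int_S\omega_j^-(s)\,\beta_{j,\eps}F^-(\Gamma kus)\dd s\leq D_{\omega_j}\varphi(k)\leq\int_S\omega_j^+(s)\,\beta_{j,\eps}F^+(\Gamma kus)\dd s.
\]
Put $E^\pm=\beta_{j,\eps}F^\pm-\nu(\varphi^\pm)$. By \eqref{eq: stable},
\[
\Bigl|D_{\omega_j}\varphi(k)-\nu(\varphi)\int_S\omega_j\Bigr|\leq C\eps^\theta\Lambda_j+\int_S\omega_j^+(s)\bigl(|E^+|+|E^-|\bigr)(\Gamma kus)\dd s.
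\]
Take the $L^p$ norm in $(k,u)\in K\times S_\eps$, for the normalized measure. Minkowski's inequality and Lemma \ref{lemma: horospheres} give
\[
\Bigl\|D_{\omega_j}\varphi-\nu(\varphi)\int_S\omega_j\Bigr\|_{L^p(K)}\leq C\Lambda_j\bigl(\eps_j^\theta+\eps_j^{-q}e^{-cj}\bigr),
\]
with exponents $q,c$ independent of $\zeta$. Choose $\zeta=c/(q+1)$. The sum of these errors is at most
\[
C\sum_{j<J}\frac{1+j}T\,e^{-\theta\zeta j}+Ce^{-\theta\zeta J}\leq\frac CT.
\]
Since $\sum_j\int_S\omega_j=1+O(e^{-cT})$, the proposition follows.
\end{proof}

We have $\nu(\tilde M_T\one)=|\Gamma_T|/V_T$. So the case $\varphi=\one$ gives
\begin{equation}\label{eq: count}
|\Gamma_T|=V_T\bigl(1+O(1/T)\bigr),
\end{equation}
and all the estimates proved for $\tilde M_T$ hold for $M_T$.

\subsection{Proof of Theorem \ref{theo: rate}}
\begin{proof}
For bounded $\varphi$,
\begin{equation}\label{eq: f}
|M_T^f\varphi(b)-f(b)M_T\varphi(b)|\leq\frac{\|\varphi\|_\infty}{|\Gamma_T|}\sum_{\gamma\in\Gamma_T}|f(\bb(\gamma))-f(b)|\frac{h(\gamma,b)}{\Xi(\gamma)}.
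\end{equation}
By Lemma \ref{lemma: diagonal}, the right-hand side is at most
\[
\frac CT\|\varphi\|_\infty\|f\|_{C^\theta}\int_0^1\theta\eps^{\theta-1}\log(2/\eps)\dd\eps.
\]
Together with Proposition \ref{prop: rate} and \eqref{eq: count}, this proves the upper bound.

For the lower bound let $\eps_1$ be as in Lemma \ref{lemma: peak}. Let $f\geq0$ be smooth, non-zero, and supported within $\eps_1/4$ of $b_0$. Let $\psi\geq0$ be smooth, zero within $\eps_1/4$ of $b_0$, and equal to $1$ at distance at least $\eps_1/2$ from $b_0$. Then $\langle f,\psi\rangle=0$, while
\[
\langle M_T^f\one,\psi\rangle\geq\frac cT\cdot\frac1{|\Gamma_T|}\sum_{\gamma\in\Gamma_T\cap\cR_T}f(\bb(\gamma)).
\]
Integrating \eqref{eq: bounded} over $K$ shows that $|\Gamma_T\setminus\cR_T|=o(|\Gamma_T|)$. So the last average has the same limit as $\langle M_T^f\one,\one\rangle$, namely $\nu(f)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo: main}}
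\begin{proof}
The maximal inequality is Proposition \ref{prop: maximal} combined with \eqref{eq: count}.

Let $\varphi\geq0$ be Lipschitz and put $T_i=i^{2/3}$. By Proposition \ref{prop: rate}, the series $\sum_i\|\tilde M_{T_i}\varphi-\nu(\varphi)\|_2^2$ converges, so $\tilde M_{T_i}\varphi\to\nu(\varphi)$ almost everywhere. The function $T\mapsto V_T\tilde M_T\varphi(b)$ is non-decreasing, and $V_{T_{i+1}}/V_{T_i}\to1$ by \eqref{eq: volume}. Hence $M_T\varphi\to\nu(\varphi)$ almost everywhere as $T\to\infty$. By Lemma \ref{lemma: diagonal}, the right-hand side of \eqref{eq: f} tends to $0$ at each point of continuity of $f$. Thus for every Lipschitz $\varphi$ we have $M_T^f\varphi\to\nu(\varphi)f$ almost everywhere. By \eqref{eq: bounded} the convergence is bounded, so it also holds in $L^p$ for $p<\infty$.

As $\Gamma_T$ is symmetric, $M_T$ is self-adjoint. So its norms on $L^1$ and $L^\infty$ both equal $\|M_T\one\|_\infty\leq C$. Since $|M_T^f\varphi|\leq\|f\|_\infty M_T|\varphi|$, the operators $M_T^f$ are uniformly bounded on every $L^p$, and (1) follows by density.

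For (2) we may assume $p<\infty$. For any Lipschitz $\varphi'$, almost everywhere
\begin{equation}\label{eq: Banach}
\limsup_{T\to\infty}|M_T^f\varphi-\nu(\varphi)f|\leq\|f\|_\infty\bigl(M^*(\varphi-\varphi')+\|\varphi-\varphi'\|_1\bigr).
\end{equation}
The right-hand side tends to $0$ in measure when $\varphi'\to\varphi$ in $L^p$.
\end{proof}

A non-trivial element of $G$ acts on the connected manifold $B$ by a non-trivial analytic map. Hence almost every $b\in B$ has trivial stabilizer in $\Gamma$.

\begin{rema}\label{rema: norm}(No convergence in operator norm.) \upshape Let $P_{\one}\varphi=\nu(\varphi)\one$. Then $\|M_T-P_{\one}\|\geq1$ on $L^2(B,\nu)$ for every $T$. Indeed, write $M_T=\pi(\mu)$ with $\mu$ finitely supported on $\Gamma$, and let $E$ be a small ball around a point with trivial stabilizer. For $\gamma$ in any given finite set, the vectors $\nu(E)^{-1/2}\pi(\gamma)\one_E$ are orthonormal, and their images under $P_{\one}$ tend to $0$ as $E$ shrinks. So $\|M_T-P_{\one}\|$ is at least the norm of $\mu$ in the regular representation of $\Gamma$. As $P$ is amenable, $\pi|_\Gamma$ is weakly contained in that representation, so this norm is at least $\|M_T\|\geq\langle M_T\one,\one\rangle=1$.
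\end{rema}

\subsection{Proof of Theorem \ref{theo: endpoint}}
\begin{proof}
Lipschitz functions are dense in $L\log L$, so (1) follows from \eqref{eq: Banach} and Proposition \ref{prop: maximal}. We prove (2) in three steps.

\emph{Step 1: there are many large weights.} Put
\[
Q(g,b)=\frac{h(g,b)}{e^{\delta L(g)}\Xi(g)},\qquad\mathcal N_t(b)=|\{\gamma\in\Gamma\setminus K:Q(\gamma,b)>t\}|.
\]
In rank one $Ke^{\fa^+}K=G\setminus K$ and $|\Gamma_T|\sim C e^{\delta T}$. Taking $T=L(\gamma)+T_0$, we get for $\varphi\geq0$
\begin{equation}\label{eq: single}
M^*\varphi(b)\geq c\,Q(\gamma,b)\varphi(\gamma^{-1}b),\qquad\gamma\in\Gamma\setminus K.
\end{equation}
Let $(g|b)\in[0,L(g)]$ be the Gromov product of $gx_0$ and $b$ at $x_0$, so that $h(g,b)=e^{\delta((g|b)-L(g)/2)}$. By \eqref{eq: Anker},
\[
Q(g,b)\asymp\frac{e^{\delta((g|b)-L(g))}}{1+L(g)}.
\]
By the shadow lemma, $\nu\{b:(g|b)\geq j\}\leq Ce^{-\delta j}$ for all $j$, and the reverse inequality, with another constant, holds for $0\leq j\leq L(g)-1$. Hence for small $t$
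\[
\nu\{b:Q(g,b)>t\}\leq\frac{Ce^{-\delta L(g)}}{t(1+L(g))}.
\]
The left-hand side vanishes for $L(g)>C/t$, and the two sides are comparable for $C\log(1/t)\leq L(g)\leq c/t$.

Put $\eta=t/\log(1/t)$. Summing over $\Gamma$ gives $\nu(\mathcal N_t)\geq c/\eta$. On the other hand, \eqref{eq: packing} and $K$-invariance give, for every $b$,
\[
\mathcal N_t(b)\leq C\int_X\nu\{b':Q(x,b')>ct\}\dd x\leq C/\eta.
\]
So there is $c_1>0$ such that, for all small $t$, $\mathcal N_t\geq c_1/\eta$ on a set of measure at least $2c_1$.

\emph{Step 2: a random set.} Partition $B$ into finitely many Borel cells. We take them so small that, for $b$ outside a set of measure $c_1$, the finitely many points $\gamma^{-1}b$ with $L(\gamma)\leq C/t$ lie in distinct cells. Let $E$ be the union of cells chosen independently with probability $\eta$. For $b$ in a set of measure at least $c_1$, the probability that $\gamma^{-1}b\in E$ for some $\gamma$ counted by $\mathcal N_t(b)$ is at least $1-e^{-c_1}$.

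By \eqref{eq: single}, the expectation of $\nu\{M^*\one_E\geq ct\}$ is therefore at least $2c_2$, where $c_2>0$ does not depend on $t$. The expectation of $\nu(E)$ is $\eta$. So some choice $E_t$ satisfies $\nu\{M^*\one_{E_t}\geq ct\}-c_2\nu(E_t)/\eta\geq c_2$. In particular
\[
\nu\{M^*\one_{E_t}\geq ct\}\geq c_2,\qquad\nu(E_t)\leq\frac{t}{c_2\log(1/t)}.
\]

\emph{Step 3: the function.} Choose $u_i\geq\exp(4^i)$ with $\Phi(u_i)\leq4^{-i}u_i\log u_i$, and put $t_i=i/u_i$. Then $\nu(E_{t_i})\leq Ci/(u_i\log u_i)$ for large $i$. Hence $\varphi=\sup_iu_i\one_{E_{t_i}}$, the supremum being over large $i$, is integrable, and so is $\Phi(\varphi)$. For each such $i$ we have $M^*\varphi\geq ci$ on a set of measure at least $c_2$. So $Z=\{M^*\varphi=\infty\}$ has positive measure.

For fixed $\gamma_0\in\Gamma$ we have $\Xi(\gamma_0\gamma)\asymp\Xi(\gamma)$. Thus $\pi(\gamma_0)M_T\varphi$ is at most a constant times $M_{T+L(\gamma_0)}\varphi$, up to the finitely many terms with $\gamma_0\gamma\in K$. It follows that $Z$ is $\Gamma$-invariant modulo null sets. Then $\langle M_T\one_Z,\one_{B\setminus Z}\rangle=0$ for all $T$, and Theorem \ref{theo: main}(1) gives $\nu(Z)=1$. On a bounded range of $T$ only finitely many $\gamma$ occur, so $\limsup_{T\to\infty}M_T\varphi=\infty$ almost everywhere.
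\end{proof}

\begin{thebibliography}{99}
\bibitem{Ank} J.-Ph. Anker, \emph{La forme exacte de l'estimation fondamentale de Harish-Chandra}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 371--374.
\bibitem{BadMuc} U. Bader and R. Muchnik, \emph{Boundary unitary representations---irreducibility and rigidity}, J. Mod. Dyn. 5 (2011), 49--69.
\bibitem{BBP} A. Bendikov, A. Boyer and Ch. Pittet, \emph{Asymptotic Schur orthogonality for lattices}, arXiv:2610.04330.
\bibitem{BorTit} A. Borel and J. Tits, \emph{Compl\'ements \`a l'article ``Groupes r\'eductifs''}, Publ. Math. IH\'ES 41 (1972), 253--276.
\bibitem{BowNev} L. Bowen and A. Nevo, \emph{Hyperbolic geometry and pointwise ergodic theorems}, arXiv:1509.09218.
\bibitem{Boy} A. Boyer, \emph{Equidistribution, ergodicity, and irreducibility in $\mathrm{CAT}(-1)$ spaces}, Groups Geom. Dyn. 11 (2017), 777--818.
\bibitem{BLP} A. Boyer, G. Link and Ch. Pittet, \emph{Ergodic boundary representations}, arXiv:1608.07131.
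\bibitem{BoyMay} A. Boyer and D. Mayeda, \emph{Equidistribution, ergodicity and irreducibility associated with Gibbs measures}, Comment. Math. Helv. 92 (2017), 349--387.
\bibitem{BoyNgu} A. Boyer and T. Nguyen, \emph{Property RD for $\widetilde A_2$ groups and boundary representations}, arXiv:2610.26506.
\bibitem{BoyPic} A. Boyer and J.-C. Picaud, \emph{Riesz operators and some spherical representations for hyperbolic groups}, arXiv:2201.00077.
\bibitem{BoyPin} A. Boyer and A. Pinochet Lobos, \emph{An ergodic theorem for the quasi-regular representation of the free group}, arXiv:1601.00668.
\bibitem{Cal} A. P. Calder\'on, \emph{A general ergodic theorem}, Ann. of Math. 58 (1953), 182--191.
\bibitem{GauLit} S. Gaussent and P. Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005), 35--88.
\bibitem{GorNev} A. Gorodnik and A. Nevo, \emph{The ergodic theory of lattice subgroups}, Ann. of Math. Stud. 172, Princeton Univ. Press, 2010.
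\bibitem{GorOh} A. Gorodnik and H. Oh, \emph{Orbits of discrete subgroups on a symmetric space and the Furstenberg boundary}, Duke Math. J. 139 (2007), 483--525.
\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.
\bibitem{KelSar} D. Kelmer and P. Sarnak, \emph{Strong spectral gaps for compact quotients of products of $\mathrm{PSL}(2,\mathbb R)$}, J. Eur. Math. Soc. 11 (2009), 283--313.
\bibitem{KM96} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996), 141--172.
\bibitem{KM99} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999), 451--494.
\bibitem{Nev} A. Nevo, \emph{Pointwise ergodic theorems for actions of groups}, Handbook of dynamical systems, Vol. 1B, Elsevier, 2006, 871--982.
\bibitem{Sjo} P. Sj\"ogren, \emph{Admissible convergence of Poisson integrals in symmetric spaces}, Ann. of Math. 124 (1986), 313--335.
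\bibitem{TseZom} A. Tserunyan and J. Zomback, \emph{A backward ergodic theorem along trees and its consequences for free group actions}, arXiv:2012.10522.
\end{thebibliography}

\end{document}
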